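\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Optimal counts of simplices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T24, 05D10}

\begin{document}

\begin{abstract}
For all $k<d$ and every possible rank $r$, we find the optimal exponent $\theta$ such that subsets of $\F_q^d$ of density much larger than $q^{-\theta}$ contain the expected number of isometric copies of every $k$-simplex of rank $r$. This includes the critical dimension $d=2k-r$. For $k=d\ge3$ we obtain the same conclusion with an absolute positive exponent.
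\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{bourgain} proved that when $d>k$, a set of positive upper density in $\mathbf R^d$ contains congruent copies of all large dilates of a given $k$-simplex. Over a finite field $\F_q$ of odd order the corresponding question is quantitative. How small a power of $q$ may the density of a set be, if the set must contain the expected number of copies of a given simplex? We answer this for all $k<d$.

Give $\F_q^d$ the usual dot product and write $|v|^2=v\cdot v$. A \emph{$k$-simplex} is an affinely independent tuple $\Delta=(v_0,\dots,v_k)$, and a \emph{copy} of $\Delta$ is a $k$-simplex with the same distances $|v_i-v_j|^2$. The \emph{rank} $r$ of $\Delta$ is the rank of the Gram matrix of the vectors $v_i-v_0$, and $\Delta$ has \emph{full rank} if $r=k$. Every simplex in $\F_q^d$ satisfies
\[
 n:=d-2k+r\ge0 .
\]

Let $A\subseteq\F_q^d$ with $|A|=\alpha q^d$. Hart and Iosevich \cite{hi} found prescribed simplices in $A$ when $|A|\ge Cq^{dk/(k+1)+k/2}$. For nonzero distances, the condition $|A|\ge Cq^{(d-1)/2+k}$ was obtained by Vinh \cite{vinh} and, for general distance graphs, by Iosevich and Parshall \cite{ip}. Parshall \cite{parshall} treated all ranks. For $n\ge1$ he counted the copies of $\Delta$ with relative error $O(q^{-n/2}\alpha^{-(k+1)/2})$, which is useful when $\alpha\ge Cq^{-n/(k+1)}$, and he raised the case $n=0$. For a prescribed triangle these results give the size exponents $(d+3)/2$ and $2(d+1)/3$; see the recent account in \cite{cpq}.

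Smaller sets are known to determine a positive proportion of the isometry classes. Chapman, Erdo\u{g}an, Hart, Iosevich and Koh \cite{cehik} proved this for $|A|\ge Cq^{(d+k)/2}$ (their exponent is quoted for prescribed simplices in \cite{psx0}). Better exponents for that problem are due to Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{bhipr} and to Pham, Shen and Xue \cite{psx0,psx}.

To state our result, define for $k<d$
\[
 \theta=\begin{cases}
 n/2 & \text{if } n\ge1 \text{ and } r=k,\\
 \lceil n/2\rceil & \text{if } n\ge1 \text{ and } r<k,\\
 (k-r)/(k-r+1) & \text{if } n=0 \text{ and } 0<r<k,\\
 (k-1)/k & \text{if } n=0 \text{ and } r=0.
 \end{cases}
\]
When $k=d$, which forces $r=k$ and $n=0$, put $\theta=1/10$ for $d\ge4$ and $\theta=1/24$ for $d=3$. Let $\kappa=1$ if $n\ge1$ and $\kappa=2$ if $n=0$.

\begin{thm}\label{main}
Let $1\le k<d$ or $k=d\ge3$, and let $\Delta\subset\F_q^d$ be any $k$-simplex, of rank $r$. If $A\subseteq\F_q^d$ has density $\alpha\ge q^{-\theta}$, then the number of copies of $\Delta$ in $A$ is
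\[
 \Big(1+O\big(q^{-\theta}/\alpha\big)\Big)\,\kappa\,|A|^{k+1}q^{-\binom{k+1}2},
\]
where the implied constant depends only on $k$.
\end{thm}

Thus the density exponent $n/(k+1)$ of \cite{parshall} becomes at least $n/2$, the error term is never larger, and the hypothesis $d>2k-r$ is removed.

\begin{cor}
If $d>k$ and $|A|\ge C_kq^{(d+k)/2}$, then $A$ contains a copy of every full rank $k$-simplex. If $d\ge3$ and $|A|\ge C_dq^{d-1/24}$, then $A$ contains a copy of every simplex in $\F_q^d$, whatever its dimension and rank.
\end{cor}

For $k<d$, none of the values of $\theta$ can be increased. By the \emph{ratio} of $A$ we mean its number of copies of $\Delta$ divided by $\kappa|A|^{k+1}q^{-\binom{k+1}2}$.

\begin{thm}\label{sharp}
Fix $d$, $k$ and $r$ with $n\ge0$.
\begin{enumerate}
\item If $k<d$, then for infinitely many $q$ there are a $k$-simplex of rank $r$ and a set of density $\asymp q^{-\theta}$ whose ratio is at least $2-o(1)$.
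\item Suppose that $n\ge1$, and that $n$ is even or $r<k$. Then for every $q$ and every $\Delta$, some subspace of density $q^{-\theta}$ has ratio either $O(1/q)$ or at least $2-O(1/q)$.
\item If $k=d\ge3$, Theorem \ref{main} fails for every exponent above $(d-1)/(2d)$. If $k=d=2$, it fails for every positive exponent.
\end{enumerate}
\end{thm}

We do not determine the best exponent for $k=d\ge3$. The optimality above concerns the count, and a single copy of a particular simplex may appear at lower density. Some examples outside (2) use subfields, so prime fields may behave better there.

After the preliminaries of Section 2, we estimate in Section 3 the correlation between two vertices of a random copy of $\Delta$ when a face is held fixed. In Section 4 we fix the vertices one at a time and prove Theorem \ref{main} for $n\ge1$. Section 5 treats $n=0$, and Section 6 proves Theorem \ref{sharp}.

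\section{Setup}

Constants implied by $O$, $\ll$ and $\asymp$ depend at most on $k$. Let $\chi$ be a nontrivial additive character of $\F_q$ and $\eta$ the quadratic character. We use the standard bounds for Gauss, Kloosterman and Sali\'e sums. We also use Weil's bound in the following form \cite{wan}: if $\psi$ is a nontrivial character of $(\F_q[X]/(M))^*$, extended by zero, then
\begin{equation}\label{weil}
 \Big|\sum_{v\in\F_q}\psi(v-X)\Big|\le(\deg M)\sqrt q .
\end{equation}

For a nonempty set of points $F$, let $\Aff(F)$ be its affine span and $V(F)$ the span of its differences. Define its radical, nullity and excess by
\[
 R(F)=V(F)\cap V(F)^\perp,\quad s(F)=\dim R(F),\quad n(F)=d-\dim V(F)-s(F).
\]
Thus $n(F)$ is the rank of the dot product on $V(F)^\perp$. Put $n(\emptyset)=d$, and abbreviate $F\cup\{y\}$ to $Fy$. For the reference simplex write $R=R(\Delta)$ and $s=k-r$; note that $n(\Delta)=n$.

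Let $G$ be the group of affine isometries of $\F_q^d$ and $G_F$ the pointwise stabilizer of $F$. By Witt's theorem, every distance preserving affine injection of an affine subspace into $\F_q^d$ extends to an element of $G$. For a function $\phi$ on $G$ let $\E\phi$ be its mean, and put
\[
 \E_F\phi(g)=|G_F|^{-1}\sum_{h\in G_F}\phi(gh).
\]
This is the conditional expectation given $g|_F$. Set
\[
 f_y(g)=1_A(gy),\qquad f_F=\prod_{y\in F}f_y,\qquad \Lambda(F)=\E f_F .
\]
Then $\Lambda(\Delta)$ is the proportion of the copies of $\Delta$ that lie in $A$.

To describe the orbits of $G_F$, put the origin in $F$ and decompose
\begin{equation}\label{witt}
 \F_q^d=U\perp(Q\oplus Q')\perp Y,\qquad V(F)=U\oplus Q .
\end{equation}
Here $Q=R(F)$, the space $Q'$ is totally isotropic and dual to $Q$, and $Y$ is nondegenerate of dimension $N=n(F)$. Write $S_a=\{x\in Y\setminus\{0\}:|x|^2=a\}$. Let $y\notin V(F)$ have $Q'$-component $y'$. The $U$- and $Q'$-components are constant on the orbit $G_Fy$. The other components $(\rho,x)\in Q\times Y$ run over the solutions of an equation
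\begin{equation}\label{orbit}
 |x|^2+2y'\cdot\rho=a,
\end{equation}
with $x\ne0$ required if $y'=0$. The projection of $V(Fy)^\perp$ to $Y$ is all of $Y$ if $y'\ne0$, and is the orthogonal complement of the $Y$-component of $y$ otherwise. Hence
\begin{equation}\label{steps}
 n(Fy)=\begin{cases}N&\text{if }y'\ne0,\\ N-1&\text{if }y'=0,\ a\ne0,\\ N-2&\text{if }y'=0,\ a=0,\end{cases}
\end{equation}
and the nullity changes by $-1$, $0$, $1$ respectively. In particular, for a face $F$ of $\Delta$,
\begin{equation}\label{repair}
 R(F)\not\subseteq R\quad\Longrightarrow\quad n(Fy)=n(F)\text{ for some vertex }y\in\Delta\setminus F .
\end{equation}

\begin{lem}\label{orbits}
Let $Fy$ be a simplex with $|F|=j$, and let $m=n(Fy)$. Then $|G_Fy|\asymp q^{d-j}$. The quotient $|G_Fy|/q^{d-j}$ equals $1$ if $m=n(F)$. Otherwise it is $1+O(q^{-\lceil m/2\rceil})$ for $m\ge1$ and $2+O(1/q)$ for $m=0$.
\end{lem}

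\begin{proof}
The case $F=\emptyset$ is clear, and if $y'\ne0$ then \eqref{orbit} is a nontrivial linear equation in $\rho$. Otherwise the orbit has $|Q||S_a|$ points, and we apply the formulas for the size of a sphere \cite[Theorems 6.26 and 6.27]{ln}. When $m=0$, the nonempty set $S_a$ has $2$ or $2(q-1)$ points.
\end{proof}

The lemma holds equally in any nondegenerate quadratic space. Multiplying the orbit sizes, we find that the total number of copies of $\Delta$ is
\begin{equation}\label{total}
 \big(\kappa+O(q^{-\max(1,\lceil n/2\rceil)})\big)\,q^{(k+1)d-\binom{k+1}2}.
\end{equation}
With $\lambda=q^{-\theta}$, Theorem \ref{main} therefore reduces to
\begin{equation}\label{goal}
 \Lambda(\Delta)=\alpha^{k+1}+O(\lambda\alpha^k)\qquad\text{for }\alpha\ge\lambda .
\end{equation}

All facets of a full rank simplex may have positive nullity, so some care is needed in ordering the vertices.

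\begin{lem}\label{order}
A simplex of rank $r$ and nullity $s$ can be ordered, beginning at any given vertex, so that its first $r+1$ vertices form a full rank face, the initial faces of that face have nullity at most $1$, and no two consecutive ones have nullity $1$. Every initial face then has nullity at most $\max(1,s)$.
\end{lem}

\begin{proof}
Extend the given vertex to $r+1$ vertices that are affinely independent modulo the radical. They form a full rank face. Order it greedily, using \eqref{repair} to restore full rank whenever the nullity reaches $1$. Each later vertex raises the nullity by one.
\end{proof}

Finally, call $v_j$ \emph{free} if $c_j\ne0$ for some $\sum c_iv_i\in R$ with $\sum c_i=0$. If $s\ge1$, there are at least two free vertices. Deleting a free vertex leaves a facet of rank $r$, nullity $s-1$ and excess $n+2$.

\section{Correlations Associated to a Face}

\begin{defn}
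Let $Fyz$ be a simplex, where $F$ may be empty. Let $\gamma(F;y,z)$ be the least $\gamma$ such that
\[
 |\E_F(\phi\psi)-\E_F\phi\,\E_F\psi|\le\gamma\,(\E_F\phi^2\,\E_F\psi^2)^{1/2}
\]
for all real $\phi=\E_{Fy}\phi$ and $\psi=\E_{Fz}\psi$. Call $(F;y,z)$ \emph{exceptional} if $n(Fyz)$ is odd and $n(Fy)=n(Fz)=n(Fyz)=n(F)-2$.
\end{defn}

Taking $\phi=\E_{Fy}f_z-\E_Ff_z$ and $\psi=f_z$ gives
\begin{equation}\label{increment}
 \E_F(\E_{Fy}f_z-\E_Ff_z)^2\le\gamma(F;y,z)^2\,\E_Ff_z .
\end{equation}

The hardest case of our estimate for $\gamma$ concerns two spheres. For a single sphere of nonzero radius it is essentially the eigenvalue bound for finite non-Euclidean graphs \cite{bst,katz}, which Vinh \cite{vinh2} applied to simplices. We need all radii, so we give a proof. For a function $\phi$ on $Y$, write $\phi^\eta(x)=(q-1)^{-1}\sum_{t\ne0}\eta(t)\phi(tx)$.

\begin{lem}\label{kernel}
Let $Y$ be nondegenerate of dimension $N$, let $\phi,\psi$ be real functions supported on $S_a,S_b$, and put
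\[
 \mathcal B=\sum_{x,x'\in Y}\phi(x)\psi(x')\sum_{t\ne0}\chi\big(t(x\cdot x'-c)\big).
\]
Then $\mathcal B\ll q^{(N+\epsilon)/2}\|\phi\|_2\|\psi\|_2$, with norms in $\ell^2(Y)$, where we may take
\begin{enumerate}
\item $\epsilon=2$ always, and $\epsilon=1$ unless $N$ is even and $a=b=c=0$;
\item $\epsilon=0$ if $N$ is even and $ab\ne0$;
\item $\epsilon=0$ if $c^2\ne ab$, unless $N$ is odd and $a=b=0$.
\end{enumerate}
If $N$ is odd, $a=b=0$ and $c\ne0$, then
\begin{equation}\label{refined}
 \mathcal B\ll q^{N/2}\|\phi\|_2\|\psi\|_2+q^{(N+1)/2}\|\phi^\eta\|_2\|\psi^\eta\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $u(\sigma)=\left(\begin{smallmatrix}1&\sigma\\0&1\end{smallmatrix}\right)$ and $w(t)=\left(\begin{smallmatrix}0&t\\-1/t&0\end{smallmatrix}\right)$. The Weil representation \cite{gerardin} is a unitary representation $\omega$ of $SL_2(\F_q)$ on $\ell^2(Y)$. In it, $u(\sigma)$ multiplies by $\chi(\sigma|x|^2/2)$, the matrix $\operatorname{diag}(t,1/t)$ sends $\phi(x)$ to $\eta(t)^N\phi(tx)$, and $w(t)$ has kernel $\eta(t)^Nq^{-N/2}\chi(tx\cdot x')$ times a fixed constant of modulus one. In the group algebra put
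\[
 e_a=\frac1q\sum_\sigma\chi(-a\sigma/2)u(\sigma),\qquad W=\sum_{t\ne0}\eta(t)^N\chi(-ct)w(t),\qquad \mu=e_aWe_b .
\]
Then $|\mathcal B|=q^{N/2}|\langle\omega(\mu)\psi,\phi\rangle|$, so we must bound $\|\pi(\mu)\|$ for irreducible $\pi$. The facts used below about representations of $SL_2$ and $GL_2$ can be read from \cite[\S5.2]{fh}.

If $\pi$ is trivial, then $\pi(\mu)=0$ unless $a=b=0$, when it equals $\sum_{t\neq0}\eta(t)^N\chi(-ct)$. This satisfies the bounds in (1)--(3). For odd $N$, an invariant vector $\phi$ satisfies $\phi=\phi^\eta$, so the invariant vectors contribute at most the last term of \eqref{refined}.

If $\pi$ is nontrivial, then $\dim\pi\ge(q-1)/2$. Plancherel's identity gives
\begin{equation}\label{quasi}
 \|\pi(\mu')\|\ll q\|\mu'\|_2
\end{equation}
for every $\mu'$ in the group algebra. By the Bruhat decomposition, $\mu$ has $q^2(q-1)$ nonzero coefficients, each of modulus $q^{-2}$. Hence $\|\pi(\mu)\|\ll q^{1/2}$, which proves (1).

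Suppose $ab=0$ and $c\ne0$; by symmetry take $b=0$. Write $e_0=\sum_\vartheta p_\vartheta$, where $p_\vartheta$ is the idempotent of a character $\vartheta$ of the upper triangular group that is trivial on all $u(\sigma)$. As $\pi(e_0)$ has rank at most two, at most two of the $\pi(p_\vartheta)$ are nonzero. Now $e_aWp_\vartheta$ is $e_aw(1)p_\vartheta$ times a Gauss sum of modulus at most $\sqrt q$, and $\|e_aw(1)p_\vartheta\|_2\ll q^{-3/2}$. So \eqref{quasi} gives $\|\pi(\mu)\|\ll1$. This proves \eqref{refined}, and (3) when $ab=0$.

Suppose now that $ab\ne0$. It suffices to bound $\|\pi(\mu)\|$ for irreducible representations $\pi$ of $GL_2(\F_q)$, for which $\pi(e_a)$ has rank at most one. Let $D=a/b$ and $h=\operatorname{diag}(D,1)$. Then $\mu h=e_aWhe_a$, so $\|\pi(\mu)\|=|\operatorname{tr}\pi(e_aWh)|$. The matrix $u(\sigma)w(t)h$ is nonscalar, with determinant $D$ and trace $\tau=-D\sigma/t$. Writing $\Theta(\tau)$ for its character value and $\tau_0=2c/b$, we obtain
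\[
 \|\pi(\mu)\|=\frac1q\Big|\sum_\tau\Theta(\tau)\sum_{t\ne0}\eta(t)^N\chi\big(bt(\tau-\tau_0)/2\big)\Big| .
\]
By the character table, $\Theta(\tau)$ is a bounded constant plus at most one term $\zeta\sum_x\vartheta(x)$. Here $|\zeta|=1$, $\vartheta$ is a multiplicative character, and $x$ runs either over the solutions of $x+D/x=\tau$ in $\F_q^*$ or over the elements of $\F_{q^2}$ of norm $D$ and trace $\tau$. Thus $\Theta\ll1$, and (2) follows.

For odd $N$ we need $\sum_\tau\Theta(\tau)\eta(\tau-\tau_0)\ll\sqrt q$, given that $\tau_0^2\ne4D$. The constant contributes nothing. A term of the first kind gives
\[
 \sum_{x\neq0}(\vartheta\eta)(x)\,\eta(x^2-\tau_0x+D),
\]
to which \eqref{weil} applies. For the second kind, fix $x_0$ of norm $D$ and $\iota\ne0$ with $\bar\iota=-\iota$. The other elements of norm $D$ are $x=x_0(v+\iota)/(v-\iota)$ with $v\in\F_q$. Then $x+\bar x-\tau_0=P(v)/(v^2-\iota^2)$, where
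\[
 P(v)=x_0(v+\iota)^2+\bar x_0(v-\iota)^2-\tau_0(v^2-\iota^2)
\]
is nonconstant, squarefree and coprime to $v^2-\iota^2$. Up to a constant of modulus one, the summand is the value at $v-X$ of a character modulo $(X^2-\iota^2)P(X)$ whose component modulo $P$ is nontrivial. So \eqref{weil} applies again.
\end{proof}

\begin{lem}\label{pair}
Let $Fyz$ be a simplex, $m=n(Fyz)$ and $\gamma=\gamma(F;y,z)$. Then
\begin{enumerate}
\item $\gamma\ll q^{-\lfloor m/2\rfloor}$ always;
\item $\gamma\ll q^{-m/2}$ unless $(F;y,z)$ is exceptional;
\item $\gamma\ll q^{-\lceil m/2\rceil}$ if $n(Fy)=n(Fz)=m+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Use \eqref{witt}, and let $y',z'$ be the $Q'$-components of $y,z$. For random $h\in G_F$, the components $(\rho,x)$ of $hy$ and $(\rho',x')$ of $hz$ are uniform subject to equations
\[
 |x|^2+2y'\cdot\rho=a,\qquad |x'|^2+2z'\cdot\rho'=b,\qquad x\cdot x'+z'\cdot\rho+y'\cdot\rho'=c,
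\]
and to the independence of $hy,hz$ modulo $V(F)$. If the last two conditions involve only certain data of $hy$ and of $hz$, we may replace $\phi$ and $\psi$ by their conditional expectations given those data. We compute $m$ by projecting to $Y$, as for \eqref{steps}. Up to symmetry there are four cases.

\emph{Case 1: $y',z'$ are independent.} Here $n(Fy)=n(Fz)=m=N$. The data $(x,z'\cdot\rho)$ and $(x',y'\cdot\rho')$ are each uniform on $Y\times\F_q$. Expand the third equation in characters. For $t\ne0$ the matrix $(\chi(tx\cdot x'))$ has norm $q^{N/2}$. Cauchy--Schwarz and Plancherel in the last coordinate therefore give $\gamma\le q^{-N/2}$.

\emph{Case 2: $z'=\mu y'\ne0$.} Here $n(Fy)=n(Fz)=N$, and $x,x'$ are each uniform on $Y$. The conditions reduce to $x'-\mu x\in S_e$, where $e=\mu^2a+b-2\mu c$. The case $F=\emptyset$ has this form too, with $Y=\F_q^d$ and $\mu=1$. Thus $\gamma$ is the largest nontrivial Fourier coefficient of the probability measure on $S_e$. Completing the square as in \cite{ir} gives, for $\xi\ne0$,
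\[
 \Big|\sum_{|x|^2=e}\chi(\xi\cdot x)\Big|=q^{N/2-1}\Big|\sum_{t\ne0}\eta(t)^N\chi(-et-|\xi|^2/4t)\Big| .
\]
So $\gamma\ll q^{(1-N)/2}$ if $e\ne0$ or $N$ is odd, and $\gamma\ll q^{1-N/2}$ otherwise. This suffices, since $m=N-1$ for $e\ne0$ and $m=N-2$ for $e=0$.

\emph{Case 3: $y'\ne0=z'$.} Here $n(Fy)=N$ and $m=n(Fz)$. The vector $x$ is uniform on $Y$. Given $hz$, it is uniform on an affine hyperplane whose normal $x'$ is uniform on $S_b$ and whose offset is uniform. By Plancherel, $\gamma^2$ is the maximum over $\xi\ne0$ of the probability that $x'$ is parallel to $\xi$. This is $O(q^{1-N})$ if $b\ne0$ and $O(q^{2-N})$ if $b=0$, hence $O(q^{-m})$.

\emph{Case 4: $y'=z'=0$.} Now $(x,x')$ is uniform on the linearly independent pairs in $S_a\times S_b$ with $x\cdot x'=c$. By Lemma \ref{orbits} there are $\asymp q^{2N-3}$ of them. For $\phi,\psi$ of mean zero, the sum of $\phi(x)\psi(x')$ over all pairs with $x\cdot x'=c$ is $\mathcal B/q$. A vector belongs to at most one dependent pair on each side, unless $a=b=c=0$, when it belongs to at most $q$ and $N\ge4$. Hence Lemma \ref{kernel} gives $\gamma\ll q^{-(N-2-\epsilon)/2}$.

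If $\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$ has nullity $j$, then $m=N-2-j$. The triple is exceptional exactly when $N$ is odd, $a=b=0$ and $c\ne0$, and then we take $\epsilon=1$. Otherwise $\epsilon=j$ is allowed. The hypothesis of (3) means that $j=1$ and $ab\ne0$, or that $j=2$. In both cases $\epsilon=j-1$ is allowed when $m$ is odd.
\end{proof}

\section{Counting Simplices}

We fix the vertices successively, as in proofs of mixing lemmas for high dimensional expanders \cite{dd}. Each step can multiply a conditional density by $q$. We choose the order so that the smaller correlations at the early steps compensate for this.

\begin{proof}[Proof of Theorem \ref{main} for $n\ge1$]
Put $\nu=2\theta$ and $F_j=\{v_0,\dots,v_{j-1}\}$. If $s=0$, order $\Delta$ by Lemma \ref{order}. If $s\ge1$, put two free vertices last. Then $s(F_{k-1})\le s$ and $R\not\subseteq V(F_{k-1})$, and we order $F_{k-1}$ by Lemma \ref{order}.

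\emph{Step 1: the correlations.} Fix $0\le j\le k-2$ and let $l=k-j\ge2$. For $i>j$, let $\gamma_i=\gamma(F_j;v_j,v_i)\ll q^{-e_i/2}$ be the best bound given by Lemma \ref{pair}. We claim that one of the following holds:
\begin{enumerate}
\item[(A)] every $e_i$ is at least $\nu+l-2$;
\item[(B)] $l\ge3$, every $e_i$ is at least $\nu+l-3$, and some $e_i$ is at least $\nu+l-1$.
\end{enumerate}
Let $N'=n(F_{j+1})=n+s+l-s(F_{j+1})$ and $m_i=n(F_{j+1}v_i)\ge N'-2$. An exceptional triple has $m_i=N'$, so always $e_i\ge\min(m_i,N'-1)$. Thus (A) holds if $N'\ge\nu+l$.

Otherwise our ordering forces $s(F_{j+1})=\max(1,s)$ and $N'=\nu+l-1$. If $l=2$, each $F_{j+1}v_i$ is a facet, so $m_i\ge n=\nu$ when $s=0$ and $m_i=n+2$ when $s\ge1$. This gives (A). Let $l\ge3$. Since $R(F_{j+1})\not\subseteq R$, some $m_i$ equals $N'$ by \eqref{repair}. If that triple is not exceptional, (B) holds. If it is exceptional, then $N'$ is odd and $n(F_j)=N'+2$. Any $i'$ with $m_{i'}=N'-2$ then has $n(F_jv_{i'})=N'$ by \eqref{steps}, so $e_{i'}\ge N'-1$ by Lemma \ref{pair}(3). This gives (A) and proves the claim.

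Consequently $\gamma_i\ll\lambda$ for all $i>j$, and every $S\subseteq\{j+1,\dots,k\}$ with $|S|\ge2$ contains distinct $i,i'$ with
\begin{equation}\label{budget}
 \gamma_i\gamma_{i'}q^{|S|-2}\ll\lambda^2 .
\end{equation}

\emph{Step 2: the induction.} For $J\subseteq\{0,\dots,k\}$ put $M_j(J)=\E\prod_{i\in J}\E_{F_j}f_{v_i}$. We show that for all $J$ and $0\le j\le k-1$,
\begin{equation}\label{Mj}
 M_j(J)=\alpha^{|J|}\big(1+O(\lambda/\alpha)\big).
\end{equation}
This is trivial for $j=0$. Assume it for some $j\le k-2$. Let $\beta_i=\E_{F_j}f_{v_i}$ and, for $i>j$, let $\delta_i=\E_{F_{j+1}}f_{v_i}-\beta_i$. Lemma \ref{orbits} and \eqref{increment} give
\[
 |\delta_i|\ll q\beta_i,\qquad \E_{F_j}\delta_i^2\le\gamma_i^2\beta_i .
\]
Let $\phi=f_{v_j}$ if $j\in J$, and $\phi=1$ otherwise. Then
\[
 M_{j+1}(J)=\sum_{S\subseteq J\cap\{j+1,\dots,k\}}\E\Big[\E_{F_j}\Big(\phi\prod_{i\in S}\delta_i\Big)\prod_{i\in J\setminus(S\cup\{j\})}\beta_i\Big].
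\]
The empty set contributes $M_j(J)$. For $S=\{i\}$, the inner expectation vanishes if $j\notin J$ and is $O(\lambda(\beta_j+\beta_i))$ otherwise. For $|S|\ge2$, apply Cauchy--Schwarz to the two indices in \eqref{budget} and the pointwise bound to the others. The inner expectation is then
\[
 \ll\lambda^2(\beta_i+\beta_{i'})\prod_{i''\in S\setminus\{i,i'\}}\beta_{i''} .
\]
By the induction hypothesis, the nonempty sets contribute $O(\lambda\alpha^{|J|-1}+\lambda^2\alpha^{|J|-2})$. This proves \eqref{Mj}.

\emph{Step 3: the last two vertices.} Let $F=F_{k-1}$, $y=v_{k-1}$ and $z=v_k$. By \eqref{Mj} we have $\Lambda(Fy),\Lambda(Fz)\ll\alpha^k$ and
\[
 \Lambda(\Delta)=\alpha^{k+1}+O(\lambda\alpha^k)+\E(f_F\mathcal C),\qquad \mathcal C=\E_F(f_yf_z)-\E_Ff_y\,\E_Ff_z .
\]
If $\gamma(F;y,z)\ll\lambda$, then \eqref{goal} follows. By Lemma \ref{pair}, this completes the proof when $s\ge1$, and also when $s=0$ and $(F;y,z)$ is not exceptional.

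In the remaining case $F$ is nonempty and has full rank. Write $y=u+w$, with $u\in\Aff(F)$ and $w\in V(F)^\perp$ isotropic. Put $f_y^\eta=(q-1)^{-1}\sum_t\eta(t)f_{u+tw}$, and define $f_z^\eta$ likewise. Using \eqref{refined} in Case 4 above gives
\[
 \mathcal C\ll\lambda\,\E_F(f_y+f_z)+\lambda q^{1/2}\,\E_F\big((f_y^\eta)^2+(f_z^\eta)^2\big).
\]
By symmetry it is enough to prove that $\E f_F(f_y^\eta)^2\ll q^{-1/2}\alpha^k$.

Choose $v\in F$ whose barycentric coordinate at $u$ is nonzero, and let $F^-=F\setminus\{v\}$. There is an affine function $\ell$ on $\Aff(Fy)$ that is constant along $w$, vanishes on $F^-$ and has $\ell(u)=1$. For $\tau\in\F_q$, the map $x\mapsto x+\tau\ell(x)w$ is an isometry of $\Aff(Fy)$ fixing $F^-$. Put $a_\tau=f_{v+\tau\ell(v)w}$ and $b_t=f_{u+tw}$. Averaging over these isometries gives
\[
 \E f_F(f_y^\eta)^2\ll q^{-3}\,\E f_{F^-}\Sigma,\qquad \Sigma=\sum_\tau a_\tau\Big|\sum_t\eta(t-\tau)b_t\Big|^2 .
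\]
Let $b=\sum_tb_t$. Trivially $\Sigma\le b\sum_{t\ne\tau}a_\tau b_t$, while Plancherel and the Gauss sum bound give $\Sigma\le qb$. Use the first bound if $b\le2\sqrt q$ and the second otherwise. Then
\[
 \Sigma\ll q^{1/2}\Big(\sum_{t\ne\tau}a_\tau b_t+\sum_{t\ne t'}b_tb_{t'}\Big).
\]
Each pair of points on the right forms with $F^-$ an affine basis of $\Aff(Fy)$. This is a $(k-1)$-simplex of nullity $1$ and excess $n$, for which the theorem is already proved. Hence $\E f_{F^-}\Sigma\ll q^{5/2}\alpha^k$, as required.
\end{proof}

\section{Counting Simplices in the Critical Dimension}

Now $n=0$ and $\alpha\ge\lambda\ge1/q$. We may assume $q$ is large, since otherwise \eqref{goal} is trivial. By Section 4, every simplex $F$ with $n(F)\ge2$ satisfies
\begin{equation}\label{roomy}
 \Lambda(F)=\alpha^{|F|}\big(1+O(1/(q\alpha))\big).
\end{equation}
We begin with two variance estimates. For a nonempty set of points $\Omega$, write $f^\Omega=|\Omega|^{-1}\sum_{x\in\Omega}f_x$.

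\begin{lem}\label{variance}
Let $Fy$ be a full rank simplex, and let $\Omega\subseteq y+R'$, where $R'$ is totally isotropic and orthogonal to $V(Fy)$. Then
\[
 \E_F(f^\Omega-\E_Ff_y)^2\ll\big(|\Omega|^{-1}+q^{1-\lceil n(Fy)/2\rceil}\big)\E_Ff_y .
\]
\end{lem}

\begin{proof}
We have $\Omega\subseteq G_Fy$. For distinct $x,x'\in\Omega$, the set $Fxx'$ is a simplex of excess $n(Fy)-2$. Expand the square and apply Lemma \ref{pair}(3).
\end{proof}

\begin{lem}\label{martingale}
Let $(y,w_0,\dots,w_{l-1})$ be a simplex whose initial faces have nullity at most $1$, and put $I_j=\{w_0,\dots,w_{j-1}\}$. If $d-l-1\ge2e$ for an integer $e\ge1$, then
\[
 \E f_{I_l}(\E_{I_j}f_y-\alpha)^2\ll\alpha^{l-1}q^{-2e}\qquad(0\le j\le l).
\]
\end{lem}

\begin{proof}
For $i<l$ we have $n(I_{i+1}y)\ge2e+l-1-i$. By \eqref{increment}, Lemma \ref{pair}(1) and \eqref{roomy},
\[
 \E f_{I_i}(\E_{I_{i+1}}f_y-\E_{I_i}f_y)^2\ll\alpha^{i+1}q^{-2e-2\lfloor(l-1-i)/2\rfloor}\le\alpha^{l-1}q^{-2e}.
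\]
Sum these increments, using $f_{I_l}\le f_{I_i}$.
\end{proof}

When $s\ge1$ we will average each vertex along the radical, so put $\bar f_y=f^{y+R}$. The next lemma determines the exponent.

\begin{lem}\label{weighted}
Let $0<r<k$, and let $Xy$ be a full rank face of $\Delta$ with $|X|=r$. Then $\E f_X(\bar f_y-\alpha)^2\ll\alpha^rq^{-s}$.
\end{lem}

\begin{proof}
Order $Xy$ as $y,w_0,\dots,w_{r-1}$ by Lemma \ref{order}, and put $I=I_{r-1}$ and $b=w_{r-1}$. All faces of $Xy$ have excess at least $2s$. Since $\alpha^2\ge q^{-s}$, Lemma \ref{martingale} with $l=r-1$ and $e=s$ gives
\begin{equation}\label{mart}
 \E f_I(\E_{I_j}f_y-\alpha)^2\ll\alpha^{r-2}q^{-2s}\le\alpha^rq^{-s}\qquad(j\le r-1).
\end{equation}
If $Iy$ has full rank, its excess is $2s+1$. Lemma \ref{variance} and \eqref{roomy} then give $\E f_I(\bar f_y-\E_If_y)^2\ll\alpha^rq^{-s}$, and we are done.

Otherwise $r\ge2$, $s(Iy)=1$, and $I^-y$ has full rank, where $I^-=I_{r-2}$. The space $R'=R+R(Iy)$ is totally isotropic of dimension $s+1$. Let $\Omega=y+R$ and $\Omega'=(y+R')\setminus\Aff(I)$, so that $\Omega\subseteq\Omega'$ and $|\Omega'|\asymp q^{s+1}$. By \eqref{mart} it suffices to bound
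\[
 \E f_I(f^\Omega-f^{\Omega'})^2\qquad\text{and}\qquad\E f_If_b\,\Xi,\quad\text{where }\Xi=(f^{\Omega'}-\E_{I^-}f_y)^2 .
\]

For $x,x'\in\Omega'$, the function $\E_I(f_xf_{x'})$ lies between $0$ and $\E_If_y$. By Witt's theorem it is the same for all pairs such that $Ixx'$ is a simplex. For any other pair, $x'-x$ lies in the line $R(Ix)$, and if $x,x'\in\Omega$ then $x=x'$. These other pairs therefore form a proportion $O(q^{-s})$ of each of $\Omega\times\Omega$, $\Omega\times\Omega'$ and $\Omega'\times\Omega'$. Expanding the square shows that the first quantity is $O(q^{-s}\Lambda(Iy))=O(\alpha^rq^{-s})$.

For the second, put the origin in $I$, and let $H\le G_I$ be the stabilizer of the set $y+R'$. We claim that $|Hb|\gg|G_Ib|$. Let $P=V(Iy)+R$. Comparing dimensions gives $P=R'^\perp$, and $b\notin P$. Given $b'\in G_Ib\setminus P$, choose $\zeta\in R'$ with $\zeta\cdot b\ne0$ and $\zeta\cdot b'=1$. The map
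\[
 x\mapsto x+\big(x\cdot(b-b')\big)\zeta\quad(x\in P),\qquad b\mapsto b'
\]
is injective, preserves dot products, fixes $I$ and preserves $y+R'$. So $b'\in Hb$. If $R(Iy)\subseteq V(I)$, then $G_Ib$ misses $P$, as $b$ is not orthogonal to $R(Iy)$. Otherwise $P\cap(b+V(I)^\perp)$ has at most $q^{s+1}$ points, while $|G_Ib|\asymp q^{2s+1}$. This proves the claim.

Since $f_I\Xi$ is invariant under $H$, the claim gives $\E f_If_b\Xi\ll\E(f_{I^-}\Xi\,\E_If_b)$. Write $\E_If_b=\E_{I^-}f_b+\delta$, and use $|\delta|\le\alpha+\delta^2/\alpha$ and $\Xi\le1$. Lemma \ref{variance} gives $\E_{I^-}\Xi\ll q^{-s}\E_{I^-}f_y$, and \eqref{increment} gives $\E_{I^-}\delta^2\ll q^{-2s}\E_{I^-}f_b$. Hence
\[
 \E f_If_b\Xi\ll q^{-s}\,\E\big[f_{I^-}(\E_{I^-}f_b+\alpha)\,\E_{I^-}f_y\big]+\alpha^{-1}q^{-2s}\Lambda(I^-b).
\]
By Lemma \ref{pair}(1), $\E_{I^-}f_b\,\E_{I^-}f_y\ll\E_{I^-}\big(f_bf_y+q^{-s}(f_b+f_y)\big)$. So \eqref{roomy} bounds the right side by $O(\alpha^rq^{-s}+\alpha^{r-2}q^{-2s})$, which suffices.
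\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=0$ and $k<d$]
We first show that for every face $F$ of $\Delta$, including $\Delta$ itself,
\begin{equation}\label{smooth}
 \E\prod_{x\in F}\bar f_x=\big(1+O(1/q)\big)\Lambda(F)+O(\alpha^{|F|-1}/q).
\end{equation}
Perturb the vertices $x\in F$ in turn by independent uniform vectors $\rho_x\in R$. This preserves all distances. Call $x$ bad if $x+\rho_x$ lies in the affine span of the earlier perturbed vertices. This can happen only if $x\in\Aff(F')+R$, where $F'$ is the set of earlier vertices. In that case $x$ is free, and the earlier span meets $x+R$ in dimension at most $\dim(V(F')\cap R)<s$. So $x$ is bad with conditional probability at most $1/q$. The perturbed vertices that are not bad form a copy of the corresponding face. If $j\ge1$ vertices are bad, that face has excess at least $2$. By \eqref{roomy} these outcomes contribute $O(q^{-j}\alpha^{|F|-j})$, which proves \eqref{smooth}.

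Choose two free vertices $y,z$. Applying \eqref{smooth} and \eqref{roomy} to the faces that omit one or both of them, we find
\[
 \big(1+O(1/q)\big)\Lambda(\Delta)=\alpha^{k+1}+O(\alpha^k/q)+\E(\bar f_y-\alpha)(\bar f_z-\alpha)\prod_{x\ne y,z}\bar f_x .
\]
If $r=0$, Lemma \ref{variance} with $F=\emptyset$ bounds the last term by $O(\alpha q^{1-k})=O(\alpha^{k+1}(\lambda/\alpha)^k)$.

If $r\ge1$, choose a full rank face $Xy$ with $|X|=r$ that omits $z$. Any perturbation of $X$ by vectors of $R$ is induced by an isometry fixing $y+R$ pointwise. So Lemma \ref{weighted} gives
\[
 \E(\bar f_y-\alpha)^2\prod_{x\ne y,z}\bar f_x\le\E(\bar f_y-\alpha)^2\prod_{x\in X}\bar f_x=\E f_X(\bar f_y-\alpha)^2\ll\alpha^rq^{-s}.
\]
The same holds with $y$ and $z$ exchanged. Since $\alpha^rq^{-s}=\alpha^{k+1}(\lambda/\alpha)^{s+1}$, Cauchy--Schwarz gives \eqref{goal}.
\end{proof}

It remains to treat $k=d\ge3$. By the cases already proved, every simplex $F$ with at most $d$ vertices satisfies
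\begin{equation}\label{lower}
 \Lambda(F)=\alpha^{|F|}\big(1+O(q^{-1/2}/\alpha)\big).
\end{equation}
For $h\in G$ write $\phi^h(g)=\phi(gh)$, and call $h$ \emph{direct} if its linear part has determinant $1$.

\begin{proof}[Proof of Theorem \ref{main} for $k=d\ge4$]
Let $D=\{v_2,\dots,v_d\}$ and $P=V(D)^\perp$, a plane. Let $T$ be the group of direct elements of $G_D$, so $|T|\asymp q$ by Lemma \ref{orbits}. A nontrivial isometry fixing a hyperplane pointwise is a reflection. Hence each $t\in T\setminus\{1\}$ has fixed set exactly $\Aff(D)$, and $tv_0-v_0$, $tv_1-v_1$ span $P$.

Put $\Phi=f_{v_0}f_{v_1}-\alpha^2$. We will label the vertices and choose a set $B\subseteq D$ of three vertices so that, with $I=D\setminus B$ and $\langle\phi,\psi\rangle=\E f_I\phi\psi$,
\begin{equation}\label{double}
 \frac1{|T|}\sum_{t\in T}\langle\Phi,\Phi^t\rangle\ll q^{-1/2}\alpha^{d-2}.
\end{equation}
The left side is the squared norm of the $T$-average of $\Phi$, and $f_D$ is $T$-invariant. So Cauchy--Schwarz and \eqref{lower} will give
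\[
 \Lambda(\Delta)-\alpha^2\Lambda(D)\ll q^{-1/4}\alpha^{d-3/2}=\alpha^{d+1}(q^{-1/10}/\alpha)^{5/2},
\]
and \eqref{goal} will follow. Since $\|\Phi\|^2\ll\alpha^{d-2}$, we may ignore $O(1)$ values of $t$ in \eqref{double}. Let $b_j$ be the linear part of the $j$th barycentric coordinate. Then $V(Iv_0v_1)=\bigcap_{v_j\in B}\ker b_j$, and $\bigcap_{j\ge2}\ker b_j$ is spanned by $v_1-v_0$.

Suppose first that some two disjoint edges are not orthogonal, and let $v_0v_1$ be one of them. Then $v_1-v_0\notin P$, so we can choose $B$ with $P\cap V(Iv_0v_1)=0$. For $t\ne1$, the set $I\cup\{v_0,v_1,tv_0,tv_1\}$ is a simplex with $d$ vertices. Expanding $\langle\Phi,\Phi^t\rangle$ and applying \eqref{lower} proves \eqref{double}.

Suppose instead that all pairs of disjoint edges are orthogonal. Then $\mu_h=(v_i-v_h)\cdot(v_j-v_h)$ is the same for all distinct $i,j\ne h$, and $|v_i-v_h|^2=\mu_i+\mu_h$. At most one $\mu_h$ vanishes, because $\mu_h=\mu_i=0$ would put $v_i-v_h$ in the radical. Based at a suitable vertex, the Gram matrix of any face is thus an invertible diagonal matrix plus a matrix of rank at most one. So every face has nullity at most $1$.

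Choose the labels so that $|v_1-v_0|^2\ne0$. The $(d-2)$-dimensional space $V(D)$ lies in the nondegenerate space $(v_1-v_0)^\perp$ of dimension $d-1$, so it is not totally isotropic. Let $B$ contain the ends of a nonisotropic edge of $D$, and also a vertex $v_j$ with $b_j|_P\ne0$. Let $L$ be the line through $v_0,v_1$. It lies in the $T$-invariant plane $\Pi=v_0+P$. By our choices, $\Aff(I\cup\Pi)$ has dimension $d-2$ and is orthogonal to a nonisotropic edge. Therefore
\[
 1\le n(I\cup\Pi)\le2\le n(I\cup L).
\]

For all but at most two $t$, the lines $L$ and $tL$ meet in a single point $y_t$. The map $t\mapsto y_t$ is at most two-to-one. Indeed, if $y_t=y$, then $t$ is determined by $t^{-1}y$, which is one of at most two points of $L$ at the same distance from $v_2$ as $y$. Apply Lemma \ref{pair} over $Iy_t$ to a further point of each line. This triple is not exceptional, by the last display. Since $t^{-1}y_t=y_{t^{-1}}$, we get
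\[
 \langle\Phi,\Phi^t\rangle\le\|\E_{Iy_t}\Phi\|\,\|\E_{Iy_{t^{-1}}}\Phi\|+O(q^{-1/2})\|\Phi\|^2 .
\]
It remains to bound $q^{-1}\sum_{y\in L}\|\E_{Iy}\Phi\|^2$. Put $\Phi_y=\E_{Iy}\Phi-\E_I\Phi$. Lemma \ref{pair}(1) gives $\langle\Phi_y,\Phi_{y'}\rangle\ll q^{-1}\|\Phi_y\|\|\Phi_{y'}\|$ for $y\ne y'$. Hence
\[
 \sum_y\|\Phi_y\|^2=\Big\langle\Phi,\sum_y\Phi_y\Big\rangle\ll\|\Phi\|\Big(\sum_y\|\Phi_y\|^2\Big)^{1/2},
\]
so $q^{-1}\sum_y\|\E_{Iy}\Phi\|^2\ll\|\E_I\Phi\|^2+\|\Phi\|^2/q$. Finally, Lemma \ref{pair}(1) also gives $\E_I\Phi=\E_If_{v_0}\,\E_If_{v_1}-\alpha^2+O(1/q)$. By Lemma \ref{martingale} with $l=d-4$ and $e=1$, we have $\|\E_I\Phi\|^2\ll\alpha^{d-5}q^{-2}\le q^{-1/2}\alpha^{d-2}$. This proves \eqref{double}.
\end{proof}

In three dimensions, doubling an edge generally produces another tetrahedron. We work instead in the group generated by the rotations about two opposite edges.

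\begin{proof}[Proof of Theorem \ref{main} for $k=d=3$]
Let $u=v_1-v_0$, $u'=v_3-v_2$, $a=|u|^2$, $b=|u'|^2$ and $c=u\cdot u'$. The plane $P=\Span(u,u')$ is not totally isotropic, so after exchanging the two edges if necessary, $(b,c)\ne(0,0)$. Take $v_0=0$. Let $T,T',S$ be the groups of direct isometries fixing pointwise the lines $\F_qu$, $v_2+\F_qu'$, $v_2+\F_qu$. Each has $q+O(1)$ elements. All three lie in a group $K$ of order $\asymp q^m$, defined as follows.
\begin{itemize}
\item If $ab\ne c^2$, then $K$ consists of all direct isometries, and $m=6$.
\item If $ab=c^2\ne0$, then $K$ consists of the direct isometries whose linear part preserves $P$, and $m=5$.
\item If $a=c=0$, then $K$ consists of the direct isometries preserving $v_2+P$, and $m=4$.
\end{itemize}
In the last two cases $P^\perp$ is an isotropic line, which is preserved by rotations about any vector of $P$. In the last case $P=u^\perp$, and $T$ and $S$ preserve the function $x\cdot u$.

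Over the algebraic closure, $T$ and $T'$ define connected one-dimensional groups. We claim that they generate a group of dimension at least $m$. Identify the vector field $x\mapsto w\times x+w'$ with $w+\varepsilon w'$, where $\varepsilon^2=0$. The Lie bracket becomes the cross product, and our two Lie algebras are spanned by $X=u$ and $X'=u'+\varepsilon\,v_2\times u'$. We have
\[
 X\cdot X=a,\qquad X'\cdot X'=b,\qquad X\cdot X'=c+\varepsilon\delta,\qquad \delta=\det(u,v_2,u')\ne0 .
\]
By the identity $X\times(X\times X')=(X\cdot X')X-aX'$ and its counterpart for $X'$, the generated Lie algebra contains the four-dimensional span of $X,X',\varepsilon X,\varepsilon X'$. It also contains $Z=X\times X'$ and $\varepsilon Z$. Now $Z$ is orthogonal to this span, and $Z\cdot Z=ab-c^2-2\varepsilon c\delta$. So $Z$ and $\varepsilon Z$ add two dimensions in the first case, and $Z$ adds one in the second. The claim follows.

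The closures of the alternating products of the two groups are irreducible, and their dimension increases with each factor until they fill the generated group. So the product of $m$ factors has dimension $m$. Parametrize the linear part of each factor by the Cayley transform $(1+\tau\hat w)(1-\tau\hat w)^{-1}$, where $\hat wx=w\times x$ and $w\in\{u,u'\}$. This is injective and misses $O(1)$ elements. The product is then a rational function of $\tau_1,\dots,\tau_m$ of bounded degree, with $m$ algebraically independent entries. By counting monomials, each $\tau_i$ satisfies a nontrivial polynomial relation of bounded degree with these entries. Its leading coefficient in $\tau_i$ is a nonzero rational function of bounded degree. Hence, outside $O(q^{m-1})$ points of $\F_q^m$, the product map is $O(1)$-to-one. It follows that the law of a product of $m$ alternating uniform factors is the sum of a measure of mass $O(1/q)$ and a measure bounded by $O(1/|K|)$ on $K$. The same then holds for seven factors.

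Let $\Phi=f_{v_2}(f_{v_3}-\alpha)$ and $\langle\phi,\psi\rangle=\E\phi\psi$, so that $\|\Phi\|^2\ll\alpha^2$. Let $\mathcal P,\mathcal P'$ denote averaging over $T,T'$, and put $\mathcal A=\mathcal P'\mathcal P\mathcal P'$. Then
\[
 \langle\Phi,\mathcal A^3\Phi\rangle\ll\frac{\alpha^2}q+\Big(\frac1{|K|}\sum_{h\in K}\langle\Phi,\Phi^h\rangle^2\Big)^{1/2}.
\]
The average is the squared norm of the projection of $\Phi\otimes\Phi$ onto the $K$-invariant vectors. It can only increase when $K$ is replaced by its subgroup $S$. If $h\in S$ and $v_2,v_3,hv_3$ are collinear, then $hv_3=v_2\pm u'$, because $(b,c)\ne(0,0)$. By Lemma \ref{orbits} this holds for $O(1)$ elements $h$. For the others, \eqref{lower} gives
\[
 \langle\Phi,\Phi^h\rangle=\E f_{v_2}(f_{v_3}-\alpha)(f_{hv_3}-\alpha)\ll q^{-1/2}\alpha^2 .
\]
Since $\mathcal A$ is positive semidefinite,
\[
 \|\mathcal P\Phi\|^6=\langle\Phi,\mathcal A\Phi\rangle^3\le\|\Phi\|^4\langle\Phi,\mathcal A^3\Phi\rangle\ll q^{-1/2}\alpha^6 .
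\]
Thus $\Lambda(\Delta)-\alpha\Lambda(v_0v_1v_2)=\langle f_{v_0}f_{v_1},\mathcal P\Phi\rangle\ll q^{-1/12}\alpha^2=\alpha^4(q^{-1/24}/\alpha)^2$, and \eqref{goal} follows from \eqref{lower}.
\end{proof}

\section{Examples}

We use totally isotropic subspaces in the manner of Hart, Iosevich, Koh and Rudnev \cite{hikr}; see also \cite{psx}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $v_0=0$, and let $\mathcal N(A)$ be the number of copies of $\Delta$ in $A$. Let $E$ be a nondegenerate subspace and $M\subseteq E^\perp$ a totally isotropic one. Adding vectors of $M$ to the vertices of a copy in $E$ gives another copy. So for $B\subseteq E$,
\begin{equation}\label{lift}
 \mathcal N(B+M)/|B+M|^{k+1}\ge\mathcal N(B)/|B|^{k+1}.
\end{equation}

We first prove (2). By \eqref{witt}, $\Delta$ lies in a nondegenerate space $E$ of dimension $2k-r$, whose isometry type is determined by $\Delta$. If $n$ is odd or $E^\perp$ is split, we can take $\dim M=\lfloor n/2\rfloor$. Then $E+M$ has density $q^{-\lceil n/2\rceil}$. By \eqref{lift} and \eqref{total}, applied inside $E$, its ratio is at least $2-O(1/q)$.

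Otherwise $\F_q^d$ is the orthogonal sum of a split space of dimension $n$ and a space $E'\not\cong E$, which contains no copy of $\Delta$. Take $A=E'+M$ with $\dim M=n/2$. A copy in $A$ projects to a distance preserving affine map $\Aff(\Delta)\to E'$, whose linear part has a kernel of dimension $j\ge1$ inside $R$. There are $O(q^{j(s-j)})$ such kernels. By \eqref{total}, each admits $O(|E'|^{k+1-j}q^{-\binom{k+1-j}2})$ maps. So the ratio is $O\big(\sum_{j\ge1}q^{-j^2-\binom j2}\big)=O(1/q)$. This proves (2).

From now on let $q$ be a power of a large prime $p\equiv1\pmod4$. Let $\Delta$ consist of $0,e_1,\dots,e_r$ and a basis of a totally isotropic subspace of dimension $s$ in the next $2s$ coordinates. For even $n$ the space $E^\perp$ is then split, so (1) holds in the cases covered by (2).

For the other cases take $A=\{x:\xi\cdot x\in\Omega\}$, where $\xi\ne0$ and $\Omega$ is a union of cosets of an additive subgroup $\Gamma\le\F_q$. Then $\Lambda(\Delta)\ge\alpha\varpi$, where $\varpi$ is the proportion of nonzero vectors $u$ with $|u|^2=|\xi|^2$ that satisfy $u\cdot v_i\in\Gamma$ for all $i$.

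If $n=r=0$, take $\xi$ isotropic and $\Gamma=0$. The vectors $u\in R$ give $\varpi\gg q^{1-k}$. So the ratio exceeds $2$ when $\alpha$ is a small constant multiple of $q^{-(k-1)/k}$.

In the next three cases take $\xi=e_1$ and $\Gamma=\F_p$. Suppose $r=k$ and $n=1$, and let $q=p^2$ and $\Omega=\F_p$. Every element of $\F_p$ is a square in $\F_q$, so $(2-o(1))p^k$ unit vectors have their first $k$ coordinates in $\F_p$. Hence $\varpi=(2-o(1))\alpha^k$, with $\alpha=q^{-1/2}$. By \eqref{lift}, this example extends to every odd $n$ with density $q^{-n/2}$.

Suppose $n=0$ and $0<r<k$. Let $q=p^{s+1}$ and $\Omega=\F_p$, so that $\alpha=q^{-s/(s+1)}$. There are $(1-o(1))p^k$ linear functionals on $V(\Delta)$ that take values in $\F_p$ at the vertices and do not vanish on $R$. Each is represented by $q^{s-1}$ unit vectors. The vectors $u_0+\rho$, with $u_0$ a unit vector of $\F_p^r$ and $\rho\in R$, supply at least $(1-o(1))p^{r-1}q^s$ more. Since $p^{r-1}q^s=p^kq^{s-1}=\alpha^kq^{d-1}$, we have $\varpi\ge(2-o(1))\alpha^k$. This completes (1).

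If $k=d\ge3$, let $q=p^2$. The unit vectors of $\F_p^d$ give $\varpi\gg q^{-(d-1)/2}$. So the ratio is $\gg q^{-(d-1)/2}\alpha^{-d}$ for every density $\alpha\in\{1/p,2/p,\dots,1\}$, which rules out exponents above $(d-1)/(2d)$.

Finally, if $k=d=2$, take instead a triangle with two isotropic sides. Let $A$ be the union of $(q+1)/2$ parallel isotropic lines. Every copy has exactly one side parallel to these lines, so $\Lambda(\Delta)=1/4+o(1)$, whereas $\alpha^3=1/8+o(1)$.
\end{proof}

\end{document}
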